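\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\TT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\mb}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Propagation of chaos for fractional Keller--Segel equations]{Propagation of chaos for fractional Keller--Segel equations with arbitrary sensitivity and arbitrary initial law}
\author{Claude}
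\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ particles in $\R^d$, $d\ge2$, driven by independent $a$-stable processes and attracting each other through a mean field force of size $\chi|x|^{1-\alpha}$, without cut-off. We prove propagation of chaos for all $1<\alpha\le a<2$, all $\chi>0$ and all initial probability measures. In the fair competition case $\alpha=a$, earlier results required $\chi$ to be small. We show that there is no critical mass, and that the limit equation has a unique global solution even when the initial datum has atoms. For independent initial positions with a square integrable density we also obtain the optimal rate $N^{-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Keller--Segel equation describes cells which diffuse and move up the gradient of a chemical that they produce. In the plane the two effects have the same scaling, and their competition is decided by the mass: solutions are global below a critical value and blow up above it \cite{BDP}.

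When the cells perform L\'evy flights, the Laplacian is replaced with $L=-(-\Delta)^{a/2}$; see \cite{BC,HL,LS}. Following Salem \cite{Sal}, we also replace the Newtonian force with
\[
K(x)=-\frac{x}{|x|^\alpha},\qquad K(0)=0.
\]
Given a sensitivity $\chi>0$ and independent $a$-stable processes $Z^1,\dots,Z^N$ in $\R^d$, we study the particle system
\begin{equation}\label{part}
X^i_t=X^i_0+\frac\chi N\sum_{j\ne i}\int_0^tK(X^i_s-X^j_s)\,ds+Z^i_t .
\end{equation}
Its expected limit is the equation
\begin{equation}\label{pde}
\partial_t\rho_t+\chi\dv(\rho_t\,K*\rho_t)=L\rho_t ,
\end{equation}
or, for trajectories, the nonlinear SDE
\begin{equation}\label{sde}
X_t=X_0+\chi\int_0^tK*\rho_s(X_s)\,ds+Z_t,\qquad \rho_s=\mathrm{Law}(X_s).
\end{equation}
We work with probability measures, so $\chi$ plays the role of the mass. When $\alpha=a$, equation \eqref{pde} is invariant under a mass preserving scaling, like the planar Keller--Segel equation, and one might expect a critical value of $\chi$. We prove that there is none.

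Throughout the paper $d\ge2$, $1<\alpha\le a<2$ and $\chi>0$. Constants $C$ may depend on these four parameters and on auxiliary exponents, but never on $N$. We write $C_T$ when they also depend on a time horizon $T$. We set $\jb x=\sqrt{1+|x|^2}$, $\mu(\phi)=\int\phi\,d\mu$ and $\hat\mu(\xi)=\int e^{-i\xi\cdot x}\mu(dx)$. The centered ball of radius $r$ is $\B_r$, the set of probability measures on $E$ is $\PP(E)$, and $\DD$ is the Skorokhod space of c\`adl\`ag paths $[0,\infty)\to\R^d$.

\section{Preliminaries and main results}

\subsection{Propagation of chaos}
Solutions of \eqref{part} and \eqref{sde} are adapted c\`adl\`ag processes on some filtered probability space carrying the noise. For \eqref{part} we require the integrals to converge absolutely, almost surely. For \eqref{sde} we require $\E\int_0^t|K|*\rho_s(X_s)ds<\infty$. The empirical measures are
\[
\mu^N=\frac1N\sum_i\delta_{X^i}\in\PP(\DD),\qquad \mu^N_t=\frac1N\sum_i\delta_{X^i_t}\in\PP(\R^d).
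\]

\begin{proposition}[{\cite[Proposition 2.2]{Szn}}]\label{szn}
For each $N$, let $(Y^1,\dots,Y^N)$ be exchangeable, with coordinates in a Polish space. The empirical measures are tight if and only if the laws of $Y^1$ are tight. They converge in probability to a deterministic $\nu$ if and only if the law of $(Y^1,Y^2)$ converges to $\nu^{\otimes2}$. The sequence is then called $\nu$-chaotic.
\end{proposition}

For \eqref{pde} we use the usual symmetrized formulation (see \cite{FJ,LS}), with no regularity requirement. Put
\[
\QQ_K(\mu,\phi)=\frac12\iint K(x-x')\cdot\big(\nabla\phi(x)-\nabla\phi(x')\big)\mu(dx)\mu(dx').
\]
Since $1<\alpha<2$, the integrand is bounded and continuous when $\nabla\phi$ is bounded and Lipschitz.

\begin{definition}
A weak solution of \eqref{pde} is a weakly continuous curve $(\rho_t)_{t\ge0}$ in $\PP(\R^d)$ such that, for all $\phi\in C_c^\infty$ and $t\ge0$,
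\begin{equation}\label{weak}
\rho_t(\phi)=\rho_0(\phi)+\int_0^t\big(\rho_s(L\phi)+\chi\QQ_K(\rho_s,\phi)\big)ds .
\end{equation}
\end{definition}

By truncation, one may use smooth time dependent test functions which are bounded together with their derivatives. If $\rho_t$ has a locally bounded first moment, then $\phi$ itself may grow linearly, because $a>1$.

\subsection{$a$-stable processes}
We normalize $Z$ by $\E e^{i\xi\cdot Z_t}=e^{-t|\xi|^a}$, so that its generator is $L$. The density of $Z_t$ is $p_t=t^{-d/a}p(t^{-1/a}\cdot)$, and we write $P_tf=p_t*f$. The function $p$ is smooth, radially decreasing and comparable to $\jb x^{-d-a}$ \cite{BG}. It is a mixture of centered Gaussians, so $\nabla p(x)=-2\pi x\,\tilde p(|x|)$, where $\tilde p$ is the corresponding profile in dimension $d+2$. With $\psi=|\nabla\ln p|$, this gives
\begin{equation}\label{p1}
\psi(y)\le C|y|\jb y^{-2},\qquad y\cdot\nabla p=-|y|\psi p,\qquad |\nabla^2p|\le Cp .
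\end{equation}
In particular $\nabla\ln p$ and $\nabla^2\ln p$ are bounded. By scaling, for $0<\gamma<d$,
\begin{equation}\label{p2}
|\nabla p_t(x)|\le\frac{Cp_t(x)}{t^{1/a}+|x|},\qquad |\cdot|^{-\gamma}*p_t(x)\le C(t^{1/a}+|x|)^{-\gamma}.
\end{equation}
We also use the singular Gronwall lemma \cite[Lemma 7.1.1]{Hen}. If $f\ge0$ is bounded on $[s,T]$, $g$ is nondecreasing and $f(t)\le g(t)+C\int_s^t(t-r)^{-1/a}f(r)dr$, then $f\le C_Tg$.

\subsection{Main results}
We first review the three regimes.

In the \emph{Aggregation Dominated} case $a<\alpha$, which is not treated here, concentrated solutions blow up \cite[Theorem 3]{LS}. Huang and Liu \cite{HL} proved propagation of chaos for the Newtonian force with a cut-off. Without noise, Nguyen and Serfaty \cite{NS} recently obtained the mean field limit for well prepared data, as long as the limit stays smooth.

In the \emph{Fair Competition} case $a=\alpha$, most works concern the classical model $a=d=2$. Fournier and Jourdain \cite{FJ} obtained convergence along subsequences for small $\chi$. Tardy \cite{Tar} extended this up to the critical value, and Bresch, Jabin and Wang \cite{BJW} proved quantitative estimates in the subcritical regime. For $a<2$ and $d=2$, Salem \cite[Theorem 2.1]{Sal} proved convergence along subsequences when $a$ exceeds some $a^*\in(1,2)$, $\chi$ is below a threshold $\chi_a$, and a moment of order $\kappa>1$ is bounded. Lafleche and Salem \cite[Theorem 1]{LS} proved that \eqref{pde} is globally well posed when $\rho_0\in L\ln L$ and $\chi$ is below an explicit constant. All the global results that we know for $1<a=\alpha<2$ need $\chi$ to be small. The closest precedent for the absence of a critical mass is due to Burczak and Granero-Belinch\'on \cite{BGB}, for smooth solutions on the circle with $a=\alpha=1$.

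In the \emph{Diffusion Dominated} case $a>\alpha$, propagation of chaos in the plane is due to Godinho and Qui\~ninao \cite{GQ} for $a=2$ and to Salem \cite{Sal} for $a<2$. The latter result assumes independent initial positions, finite entropy and a moment. See also \cite{CJM} for nonlinear SDEs with subcritical singular kernels, and \cite{HJMRZ} for rates with mollified interactions.

Our main result removes these restrictions in the last two regimes.

\begin{theorem}\label{main}
Let $d\ge2$, $1<\alpha\le a<2$, $\chi>0$ and $\rho_0\in\PP(\R^d)$.
\begin{itemize}
\item[$(i)$] Equation \eqref{pde} has exactly one weak solution starting from $\rho_0$. It is smooth for $t>0$ and, with $C=C(d,a,\alpha,\chi)$,
\begin{equation}\label{two}
e^{-Ct^{1-\alpha/a}}P_t\rho_0\le\rho_t\le e^{Ct^{1-\alpha/a}}P_t\rho_0\qquad(t>0).
\end{equation}
Equation \eqref{sde} has a solution with initial law $\rho_0$, and its law $\mathbf Q\in\PP(\DD)$ is unique.
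\item[$(ii)$] There is $N_0=N_0(d,a,\alpha,\chi)$, equal to $2$ if $\alpha<a$, such that for $N\ge N_0$ system \eqref{part} has a solution for every initial law. It is pathwise unique if the initial positions are distinct.
\item[$(iii)$] For any sequence of solutions of \eqref{part} such that $\mu^N_0\to\rho_0$ in probability, $\mu^N\to\mathbf Q$ in probability in $\PP(\DD)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{rate}
Assume moreover that $\rho_0\in L^2$ and that the $X^i_0$ are independent with law $\rho_0$. Then, for all $T>0$ and $N\ge N_0$,
\[
\E\sup_{t\le T}\|\mu^N_t-\rho_t\|^2_{H^{-1-d/2}}\le\frac{C_{T,\|\rho_0\|_{L^2}}}{N}.
\]
\end{theorem}

The rate is optimal, since at $t=0$ the mean square error equals $c/N$ with $c>0$. The bound \eqref{two} extends neither to $\alpha>a$ nor to $a=\alpha=2$ with large $\chi$, because of blow-up.

\begin{remark}
Let $\alpha=a$ and let $U$ be the solution starting from $\delta_0$. In the setting of $(iii)$, the empirical measure of the $t_N^{-1/a}X^i_{t_N}$ converges to $U_1$ for every sequence $t_N\to\infty$, however fast it grows. Indeed the processes $t_N^{-1/a}X^i_{t_Nt}$ solve \eqref{part}, and their initial empirical measure tends to $\delta_0$.
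\end{remark}

Here is the outline for $\alpha=a$. We test the equation against a stable density whose width $\ell$ shrinks quickly. The shrinking absorbs the attraction between points at distance more than $\eta\ell$. Closer pairs contribute only $O(\eta^{2-\alpha})$, which the jumps absorb. This excludes concentration for every $\chi$ and leads to \eqref{two}. A version for $k$ particles, with $k$ large, gives tightness. Uniqueness from a Dirac mass follows by symmetrization. A quantitative form of that argument gives the linear stability of $U$, and a blow-up argument then handles general data. Theorem \ref{rate} is proved in the appendix.

\section{Tightness estimate}

The bounds \eqref{two} and \eqref{neg} use only that $K$ is odd and $|K(x)|\le|x|^{1-\alpha}$. They therefore hold, with the same constants, for the bounded Lipschitz kernels $K^\e(x)=-x(|x|^2+\e^2)^{-\alpha/2}$. Note that
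\begin{equation}\label{reg}
|x|\,|K(x)-K^\e(x)|\le\e^{2-\alpha}.
\end{equation}

\subsection{Useful estimates}
Fix $x_0\in\R^d$, $t,h>0$ and $A\ge1$. For $s\in[0,t]$ put
\[
\tau=h+A(t-s),\qquad \ell=\tau^{1/a},\qquad u(x)=p_\tau(x-x_0),\qquad y=\frac{x-x_0}\ell ,
\]
and define $y'$ from $x'$ in the same way. Since $Lp_\tau=\partial_\tau p_\tau$, \eqref{p1} gives
\begin{equation}\label{heat}
(\partial_s+L)u=\frac{A-1}{a\tau}\big(d-|y|\psi(y)\big)u .
\end{equation}
Beating a large critical drift with a shrinking barrier is in the spirit of Silvestre's H\"older estimates \cite{Sil}. For $\eta\in(0,1]$ define
\begin{align*}
\theta_\eta(y,y')&=C_1\eta^{2-\alpha}\mb_{|y-y'|\le\eta}+\psi(y)|y-y'|^{1-\alpha}\mb_{|y-y'|>\eta},\\
\Gamma(y,y')&=\frac{A-1}{a\tau}\big(d-|y|\psi(y)\big)+\chi\tau^{-\alpha/a}\theta_\eta(y,y').
\end{align*}

\begin{lemma}\label{use}
For a suitable $C_1=C_1(d,a)$, the following hold.
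\begin{itemize}
\item[$(i)$] If $b_0,b_1\ge0$, $c=b_0+b_1u(x')$ and $c'=b_0+b_1u(x)$, then
\[
\big|K(x-x')\cdot(c\nabla u(x)-c'\nabla u(x'))\big|\le\ell^{-\alpha}\big(cu(x)\theta_\eta(y,y')+c'u(x')\theta_\eta(y',y)\big).
\]
\item[$(ii)$] $\theta_1(y,y')\le C\jb{y-y'}^{1-\alpha}$.
\item[$(iii)$] If $\alpha=a$, there are $\eta$, $A$ and $\delta\in(0,1-\frac1a)$, depending only on $d,a,\chi$, such that $\Gamma\le\frac A\tau(\frac da-\delta)$.
\item[$(iv)$] For every $\e>0$ there are $\eta$ and $C_\e$ such that $\chi\theta_\eta(y,y')\le\e+C_\e p(y')$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ If $|y-y'|>\eta$, use $|\nabla u|=\ell^{-1}\psi u$. Otherwise write
\[
c\nabla u(x)-c'\nabla u(x')=b_0\big(\nabla u(x)-\nabla u(x')\big)+b_1u(x)u(x')\big(\nabla\ln u(x)-\nabla\ln u(x')\big).
\]
By \eqref{p1}, $u$ is comparable to $u(x)$ on the segment $[x,x']$, and this vector has length at most $C_1\ell^{-2}|x-x'|\,cu(x)$. Finally $\ell^{-2}|x-x'|^{2-\alpha}\le\ell^{-\alpha}\eta^{2-\alpha}$.

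$(ii)$ The function $\psi$ is bounded.

$(iii)$ Since $a<2$, we can choose $\eta$ with $\chi C_1\eta^{2-a}\le\frac d{4a}$. Then
\[
\tau\Gamma\le\frac{(A-1)d}a+\frac d{4a}+\psi(y)\Big(\chi\eta^{1-a}-\frac{A-1}a|y|\Big).
\]
As $\psi(y)\le C|y|$, the last term is at most $C\chi^2\eta^{2-2a}/(A-1)$. This is at most $\frac d{4a}$ for large $A$. Take $\delta=\frac d{2aA}$, with $A$ also large enough that $\delta<1-\frac1a$.

$(iv)$ Choose $\eta$ with $\chi C_1\eta^{2-\alpha}\le\e$. The second term of $\theta_\eta$ is bounded. It tends to $0$ as $|y'|\to\infty$, uniformly in $y$, because either $|y|$ or $|y-y'|$ is at least $|y'|/2$. On bounded sets $p$ is bounded below.
\end{proof}

\subsection{Absence of a critical mass}
Introduce the symmetric bilinear map
\[
\BB_s(f,g)_t=-\frac\chi2\int_s^t\dv P_{t-r}\big(f_r\,K*g_r+g_r\,K*f_r\big)dr .
\]

\begin{proposition}\label{bound}
Every weak solution satisfies \eqref{two} and
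\begin{equation}\label{mild}
\rho_t=P_{t-s}\rho_s+\BB_s(\rho,\rho)_t\qquad(0\le s<t).
\end{equation}
It is smooth for $t>0$. For $0<t_0<T$, its derivatives are bounded on $[t_0,T]\times\R^d$ independently of $\rho_0$.
\end{proposition}

\begin{proof}
Let $g(s)=\rho_s(u)$, so that $g(t)=P_h\rho_t(x_0)$ and $g(0)=P_{h+At}\rho_0(x_0)$. Lemma \ref{use}$(i)$ with $(b_0,b_1)=(1,0)$ gives
\begin{equation}\label{Qu}
|\QQ_K(\rho_s,u)|\le\tau^{-\alpha/a}\iint u(x)\theta_\eta(y,y')\rho_s(dx)\rho_s(dx').
\end{equation}

$\diamond$ \emph{Step 1: no concentration when $\alpha=a$.} Take $\eta,A,\delta$ from Lemma \ref{use}$(iii)$. By \eqref{heat} and \eqref{Qu}, $g'\le\frac A\tau(\frac da-\delta)g$. With $\tau_0=h+At$, this yields
\[
P_h\rho_t(x_0)\le C\tau_0^{-d/a}(\tau_0/h)^{d/a-\delta}\le Ch^{-d/a}(h/t)^\delta .
\]
Hence $\rho_t$ gives mass at most $C(r^a/t)^\delta$ to every ball of radius $r$, for every $t>0$. Since $a\delta<a-1$, summing over dyadic annuli gives
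\begin{equation}\label{morrey}
\sup_x\int\jb{(x-x')/\tau^{1/a}}^{1-a}\rho_s(dx')\le C(\tau/s)^\delta\qquad\text{for all }s,\tau>0 .
\end{equation}

$\diamond$ \emph{Step 2: two-sided bound.} Now take $A=\eta=1$, so that $g'=\chi\QQ_K(\rho_s,u)$ and $\tau\ge t-s$. By \eqref{Qu}, Lemma \ref{use}$(ii)$ and \eqref{morrey},
\[
|g'|\le C(t-s)^{-\alpha/a}g\quad\text{if }\alpha<a,\qquad |g'|\le C(t-s)^{\delta-1}s^{-\delta}g\quad\text{if }\alpha=a .
\]
In both cases $|\ln(g(t)/g(0))|\le Ct^{1-\alpha/a}$. Letting $h\to0$ proves \eqref{two}.

$\diamond$ \emph{Step 3: regularity.} By \eqref{two} and \eqref{p2}, $|K|*\rho_s\le C_Ts^{(1-\alpha)/a}$. Thus $\QQ_K(\rho_s,u)=\rho_s(\nabla u\cdot K*\rho_s)$, and letting $h\to0$ gives \eqref{mild}. The kernel $K$ is the sum of an integrable function and a smooth function which is bounded together with its derivatives. Hence $\|K*f\|_{C^\beta}\le C(\|f\|_{L^1}+\|f\|_{C^\beta})$. Fix an irrational $\gamma\in(0,a-1)$. The operator $\nabla P_r$ maps $C^{j\gamma}$ ($L^\infty$ if $j=0$) to $C^{(j+1)\gamma}$ with norm $O(r^{-(1+\gamma)/a})$, which is integrable at $0$. Starting from $\rho_s\le C_Ts^{-d/a}$, each use of \eqref{mild} with $s>0$ therefore gains $\gamma$ derivatives. The equation then gives the time derivatives.
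\end{proof}

\begin{corollary}\label{exist}
For every $\rho_0\in\PP(\R^d)$ there is a weak solution. It can be chosen radial if $\rho_0$ is radial.
\end{corollary}

\begin{proof}
With the kernel $K^\e$, Picard iteration gives a unique solution of \eqref{sde}. Its marginals $\rho^\e_t$ satisfy \eqref{weak} with $K^\e$, and they are radial if $\rho_0$ is. They are tight by \eqref{two} and equicontinuous in time by \eqref{weak}. By \eqref{reg}, every limit point is a weak solution.
\end{proof}

\subsection{Convergence/consistency of the particle system}

\begin{proposition}\label{pairs}
Let $0<\gamma<d$. There is $N_\gamma$, equal to $2$ if $\alpha<a$, such that every solution of \eqref{part} with $N\ge N_\gamma$ satisfies
\begin{equation}\label{neg}
\frac1{N^2}\sum_{i\ne j}\E|X^i_t-X^j_t|^{-\gamma}\le C_T\,t^{-\gamma/a}\qquad(0<t\le T).
\end{equation}
Neither $N_\gamma$ nor $C_T$ depends on the initial law.
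\end{proposition}

\begin{proof}
Put $u_i=u(X^i_s)$, $y_i=(X^i_s-x_0)/\ell$ and
\[
S_k=N^{-k}\sum_{i_1,\dots,i_k\text{ distinct}}u_{i_1}\cdots u_{i_k},\qquad G_k(s,\tau)=\int\E S_k\,dx_0 .
\]
Then $G_k(0,\tau)\le C\tau^{-(k-1)d/a}$ and $G_2(t,h)=N^{-2}\sum_{i\ne j}\E p_{2h}(X^i_t-X^j_t)$.

The polynomial $S_k$ is affine in each $u_i$. Its derivatives $c_i=\partial S_k/\partial u_i$ are nonnegative, and $\sum_ic_iu_i=kS_k$. By It\^o's formula and the oddness of $K$, the drift of $S_k$ is
\[
\sum_ic_i(\partial_s+L)u(X^i_s)+\frac\chi{2N}\sum_{i\ne j}K(X^i_s-X^j_s)\cdot\big(c_i\nabla u(X^i_s)-c_j\nabla u(X^j_s)\big).
\]
For $i\ne j$, symmetry gives $c_i=b_0+b_1u_j$ and $c_j=b_0+b_1u_i$, where $b_0,b_1\ge0$ depend on the other particles. So Lemma \ref{use}$(i)$ applies. In particular the drift is bounded, as is $S_k$, and we obtain
\begin{equation}\label{Sk}
\frac d{ds}\E S_k\le\E\sum_ic_iu_i\,\frac1N\sum_j\Gamma(y_i,y_j).
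\end{equation}
Choose $\e>0$ with $d-4a\e>\gamma$. We claim that
\begin{equation}\label{G2}
G_2(t,h)\le C_T\,h^{-4\e}(t+h)^{4\e-d/a}.
\end{equation}
If $\alpha<a$, this follows from \eqref{Sk} with $k=2$ and $A=\eta=1$, since then $\Gamma\le C(t-s)^{-\alpha/a}$. Assume now that $\alpha=a$.

$\diamond$ \emph{Step 1: large clusters are unlikely.} Take $\eta,A,\delta$ from Lemma \ref{use}$(iii)$, and fix an integer $k$ with $k\delta\ge2d/a$. Integrate \eqref{Sk} in $s$ and then in $x_0$. With $\tau_0=h+At$, we get for all $t,h>0$
\begin{equation}\label{Gk}
G_k(t,h)\le C\tau_0^{-(k-1)d/a}(\tau_0/h)^{k(d/a-\delta)}\le Ch^{-(k-2)d/a}(t+h)^{-d/a}.
\end{equation}

$\diamond$ \emph{Step 2: from $k$ particles to two.} Take $A=1$ and $\eta$ from Lemma \ref{use}$(iv)$. With $m=\frac1N\sum_jp(y_j)\le p(0)$, \eqref{Sk} gives
\[
\frac d{ds}\E S_2\le\frac2\tau\E\big[S_2(\e+C_\e m)\big].
\]
Summing over the last index shows that $\ell^dS_{j+1}\ge(m-jp(0)/N)S_j$. Let $N\ge\max(k,2kp(0)C_\e/\e)$. On the event $\{C_\e m>\e\}$ we then have $S_2\le(2C_\e/\e)^{k-2}\ell^{(k-2)d}S_k$. Therefore
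\[
\frac d{ds}\E S_2\le\frac{4\e}\tau\E S_2+\frac C\tau\,\tau^{(k-2)d/a}\,\E S_k .
\]
Apply Gronwall's lemma, integrate in $x_0$, and use \eqref{Gk} at $(s,\tau)$. Since $s+\tau=t+h$,
\[
G_2(t,h)\le C(t+h)^{-d/a}\Big[\Big(\frac{t+h}h\Big)^{4\e}+\int_h^{t+h}\Big(\frac\tau h\Big)^{4\e}\frac{d\tau}\tau\Big].
\]
This proves \eqref{G2}.

Taking $h=r^a$ in \eqref{G2} gives $N^{-2}\sum_{i\ne j}\mathbb P(|X^i_t-X^j_t|\le r)\le C_T(rt^{-1/a})^{d-4a\e}$, and \eqref{neg} follows.
\end{proof}

From now on $N\ge N_0:=N_\alpha$. By Jensen's inequality, \eqref{neg} also holds with $\gamma=1$. Hence
\begin{equation}\label{ui}
\frac1{N^2}\sum_{i\ne j}\E\int_0^T|K(X^i_t-X^j_t)|^{1/(\alpha-1)}dt\le C_T,\qquad\text{where }\frac1{\alpha-1}>1 .
\end{equation}
We write $X^i=X^i_0+J^i+Z^i$. Through H\"older's inequality, \eqref{ui} controls a H\"older norm of the drifts $J^i$.

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
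Fix $N$ and solve \eqref{part} with $K^\e$. By \eqref{ui}, the triples $(X_0,J^\e,Z)$ are tight, with the locally uniform topology for $J^\e$. By Skorokhod's theorem we may assume that a subsequence converges almost surely. In the limit, the increments of $Z$ after any time remain independent of the past. By \eqref{neg} and Fatou's lemma, the limiting positions are distinct for almost every $(t,\omega)$. So the interaction terms converge almost everywhere. They are uniformly integrable by \eqref{ui}, hence the limit solves \eqref{part}.

Two solutions with the same noise and the same distinct initial positions agree up to a positive random time, since $K$ is smooth away from $0$. Afterwards we use $|K(x)-K(x')|\le C|x-x'|(|x|^{-\alpha}+|x'|^{-\alpha})$ and Gronwall's lemma, path by path. This is legitimate because, by \eqref{neg}, $|X^i_t-X^j_t|^{-\alpha}$ is almost surely locally integrable on $(0,\infty)$ for both solutions.
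\end{proof}

To prove $(iii)$ we may assume that the particles are exchangeable, since relabelling them at random does not change $\mu^N$.

\begin{theorem}\label{cons}
If $\mu^N_0\to\rho_0$ in probability, then $(X^1_0,J^1,Z^1)$ and $\mu^N$ are tight as $N\to\infty$. For every limit point $\mu$ in law, $(\mu_t)_{t\ge0}$ is almost surely a weak solution starting from $\rho_0$.
\end{theorem}

\begin{proof}
Tightness follows from \eqref{ui} and Proposition \ref{szn}. Assume, by Skorokhod's theorem, that $\mu^N\to\mu$ almost surely. The measure $\E\mu$ is the law of a continuous process plus a stable process, so it has no fixed jump time. Hence, for each $t$, $\mu^N_t\to\mu_t$ almost surely.

By It\^o's formula, $\mu^N_t$ satisfies \eqref{weak} up to a martingale. This martingale is the average of $N$ orthogonal ones, so its variance is $O(t/N)$. The integrand in \eqref{weak} is a bounded, weakly continuous function of the measure. Thus $\mu$ almost surely satisfies \eqref{weak} for all rational $t$ and a countable dense set of $\phi$. Density and right continuity extend this to all $\phi$ and $t$, and \eqref{weak} then implies continuity in $t$.
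\end{proof}

\section{Uniqueness of the limit equation}

Let $\nu\in\PP(\R^d)$ and $\Pi_t=P_t\nu$. Suppose that $|f_r|\le F(r)\Pi_r$ and $|g_r|\le G(r)\Pi_r$. By \eqref{p2} and $P_{t-r}\Pi_r=\Pi_t$,
\begin{align}
\frac{|\BB_s(f,g)_t(x)|}{\Pi_t(x)}&\le C\int_s^tF(r)G(r)\sup_{x'}\frac{|K|*\Pi_r(x')}{(t-r)^{1/a}+|x-x'|}\,dr\label{b1}\\
&\le C\int_s^tF(r)G(r)\,(t-r)^{-1/a}r^{(1-\alpha)/a}dr.\label{b2}
\end{align}
For $\alpha<a$ this gives a contraction in short time. For $\alpha=a$ it does not, and we must first understand the solutions starting from a Dirac mass.

In Sections \ref{dirac} and \ref{linear} we assume $\alpha=a$. Then \eqref{two} reads $C_0^{-1}P_t\rho_0\le\rho_t\le C_0P_t\rho_0$ for all $t>0$. With $\Lambda_\sigma f=\sigma^{d/a}f(\sigma^{1/a}\cdot)$, the equation is invariant under $\rho_t\mapsto\Lambda_\sigma\rho_{\sigma t}$. We let $U$ be any radial weak solution starting from $\delta_0$, which exists by Corollary \ref{exist}.

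\subsection{The solution starting from a Dirac mass}\label{dirac}
We combine symmetrization with a second moment computation, as Gallagher, Gallay and Lions \cite{GGL} did for the planar Navier--Stokes equation. Comparison of mass concentrations for aggregation equations with local diffusion is developed in \cite{KY}.

Let $f^*$ denote the symmetric decreasing rearrangement of $f\ge0$. Riesz's inequality \cite[Theorem 3.7]{LL} states that $\int f\,(g*k)\le\int f^*(g^**k^*)$. Recall also that a convolution of symmetric decreasing functions is symmetric decreasing, and that any such function is a superposition of the functions $\mb_{\B_r}$.

\begin{lemma}\label{comp}
Every weak solution $\rho$ satisfies $\int_{\B_r}\rho^*_t\le\int_{\B_r}U_t$ for all $r,t>0$. In particular $U_t=U_t^*$.
\end{lemma}

\begin{proof}
It suffices to treat $\rho_{\e+\cdot}$ and let $\e\to0$, so we assume that $\rho$ is bounded. The function
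\[
\Delta(t)=\sup_{r\ge0}\int_{\B_r}(\rho_t^*-U_t)\ge0
\]
is continuous for $t>0$, because $\rho$ and $U$ are continuous in $L^1$. It tends to $0$ as $t\to0$, because $\rho$ is bounded and $U_t\to\delta_0$.

Fix $t$ with $\Delta(t)>0$. The supremum is attained at some $r\in(0,\infty)$. On $\partial\B_r$ the continuous radial functions $\rho_t^*$ and $U_t$ then take a common value $\lambda>0$. Choose $E$ with $|E|=|\B_r|$ and $\{\rho_t>\lambda\}\subset E\subset\{\rho_t\ge\lambda\}$. This set is bounded, and $\Delta(t)=\int_E\rho_t-\int_{\B_r}U_t$. At other times the same expression is a lower bound for $\Delta$. Hence
\begin{equation}\label{dini}
\limsup_{h\downarrow0}\frac{\Delta(t)-\Delta(t-h)}h\le\int_E\partial_t\rho_t-\int_{\B_r}\partial_tU_t .
\end{equation}
For a locally integrable symmetric decreasing $k$, Riesz's inequality gives
\begin{equation}\label{riesz}
\int_Ek*\rho_t-\int_{\B_r}k*U_t\le\int(k*\mb_{\B_r})(\rho^*_t-U_t)\le\Delta(t)\int_{\B_r}k .
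\end{equation}
For $k=p_h$, the left side is at most $\Delta(t)$, which is its value at $h=0$. Differentiating at $h=0$ yields $\int_EL\rho_t-\int_{\B_r}LU_t\le0$.

For the drift, note that $\nabla\rho_t=0$ almost everywhere on $\{\rho_t=\lambda\}$. So, for any smooth vector field $b$,
\[
\int_E\dv\big((\rho_t-\lambda)b\big)=\int\dv\big((\rho_t-\lambda)_+b\big)=0,\qquad\int_{\B_r}\dv\big((U_t-\lambda)b\big)=0 .
\]
Since $-\dv K=(d-a)|x|^{-a}$, the drift terms in \eqref{dini} add up to $\chi(d-a)\lambda$ times the left side of \eqref{riesz} with $k=|x|^{-a}$. Using $\lambda|\B_r|\le1$, we see that \eqref{dini} is at most
\[
C\lambda r^{d-a}\Delta(t)\le C\|\rho\|_{L^\infty}^{a/d}\Delta(t).
\]
Gronwall's lemma on each component of $\{\Delta>0\}$ gives $\Delta\equiv0$. The last claim follows by taking $\rho=U$.
\end{proof}

\begin{lemma}\label{attract}
There is $\vartheta\in(0,1)$ such that every weak solution with $\int|x|\rho_0(dx)\le\e$ satisfies
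\[
\|\rho_t-U_t\|_{L^\infty}\le C\e^\vartheta\qquad(\tfrac12\le t\le1).
\]
Consequently $U$ is the only weak solution starting from $\delta_0$, and $U_t=\Lambda_{1/t}U_1$.
\end{lemma}

\begin{proof}
By \eqref{two} we may assume $0<\e\le1$, and then $\rho_s$ and $U_s$ have bounded first moments for $s\le1$. Put $V(x)=|x|^{2-a}$ and $\VV(f)=\int f\,(V*f)$.

$\diamond$ \emph{Step 1: comparison of energies.} For $k=\mb_{\B_r}$, Riesz's inequality and Lemma \ref{comp}, used twice, give
\[
\int\rho_s\,(k*\rho_s)\le\int\rho^*_s\,(k*\rho^*_s)\le\int U_s\,(k*\rho^*_s)\le\int U_s\,(k*U_s).
\]
Since $V$ is a superposition of the functions $1-\mb_{\B_r}$, we get
\begin{equation}\label{energy}
\VV(\rho_s)\ge\VV(U_s).
\end{equation}

$\diamond$ \emph{Step 2: truncated second moment.} Let $\phi$ be smooth and radial, equal to $|x|^2$ on $\B_1$, with radial derivative at least $\min(|x|,1)$, and with bounded derivatives of all positive orders. For $R\ge1$ put $\phi_R=R^2\phi(\cdot/R)$. Then $\phi_R\le CR|x|$ and $|\nabla L\phi_R|\le CR^{1-a}$.

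The integrand of $\QQ_K(\cdot,\phi_R)$, including the factor $\frac12$, equals $-V(x-x')$ on $\B_R\times\B_R$. Elsewhere it is bounded by $CV(x-x')$, and there $V(x-x')\le R^{1-a}(|x|+|x'|)$. Since $\rho_s-U_s$ has mass zero, \eqref{energy} gives
\[
\frac d{ds}(\rho_s-U_s)(\phi_R)\le CR^{1-a}-\chi\big(\VV(\rho_s)-\VV(U_s)\big)\le CR^{1-a}.
\]
Fix $t\in[\frac12,1]$, and put $w=\rho_t-U_t$ and $m(r)=-\int_{\B_r}w$. By Lemma \ref{comp}, $m\ge0$. For a radial Lipschitz function $f$ we have $\int fw=\int_0^\infty f'(r)m(r)dr$. Choosing $R=\e^{-1/a}$, we obtain
\begin{equation}\label{mr}
\int_0^\infty\min(r,1)\,m(r)\,dr\le\int\phi_Rw\le CR\e+CR^{1-a}\le C\e^{1-1/a}.
\end{equation}

$\diamond$ \emph{Step 3: conclusion.} We have $V(x)=c\int(1-\cos\xi\cdot x)|\xi|^{a-2-d}d\xi$ with $c>0$. Expanding \eqref{energy} therefore gives
\[
c\int|\hat w|^2|\xi|^{a-2-d}d\xi=-\VV(w)\le2\int(V*U_t)\,w .
\]
The function $V*U_t$ is radial, and its gradient $(a-2)K*U_t$ is bounded and Lipschitz. So its radial derivative is at most $C\min(r,1)$. By \eqref{mr}, the right side is at most $C\e^{1-1/a}$. Since $|\nabla w|\le C$ by Proposition \ref{bound}, the Cauchy--Schwarz inequality yields, for all $h>0$,
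\[
\|w\|_{L^\infty}\le\|w-P_hw\|_{L^\infty}+\|P_hw\|_{L^\infty}\le Ch^{1/a}+Ch^{-\frac{2d+2-a}{2a}}\e^{\frac{a-1}{2a}}.
\]
Taking for $h$ a small power of $\e$ proves the estimate.

If $\rho_0=\delta_0$, it gives $\rho_1=U_1$. Applying this to the rescaled pair $\Lambda_\sigma\rho_{\sigma\cdot}$, $\Lambda_\sigma U_{\sigma\cdot}$ gives $\rho_\sigma=U_\sigma$ for all $\sigma>0$. Uniqueness implies self-similarity.
\end{proof}

\subsection{Linear stability}\label{linear}
We have no formula for $U_1$. We deduce its linear stability from Lemma \ref{attract}, by adapting the classical proof that linear instability implies nonlinear instability \cite[Section 5.1]{Hen}.

\begin{lemma}\label{liou}
If $|v_t|\le p_t$ and $v_t=2\BB_0(U,v)_t$ for $0<t\le1$, then $v_1=0$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the Banach space of Borel functions $f$ with $\|f\|:=\sup|f|/p<\infty$ and $\int f=0$. For $f\in\mathcal Y$, consider
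\[
f_t=P_{t-1}f+2\BB_1(U,f_\cdot)_t\qquad(1\le t\le2).
\]
By \eqref{b2} and Picard iteration, this equation has a unique solution with $f_t/p_t$ bounded, and $\TT f=\Lambda_2f_2$ defines a bounded operator on $\mathcal Y$. By self-similarity $v_1=\TT^n(\Lambda_{2^{-n}}v_{2^{-n}})$, so $\|v_1\|\le\|\TT^n\|$ for all $n$. It therefore suffices to show that $\varrho:=\lim\|\TT^n\|^{1/n}=\inf\|\TT^n\|^{1/n}$ is less than $1$.

If $z_0\in\mathcal Y$ and $\|z_0\|\le1/C_0$, then $U_1+z_0$ is a probability density. Let $(\rho_t)_{t\ge1}$ be a weak solution starting from it at time $1$. By \eqref{two}, $\rho_t\le2C_0^2p_t$ for all $t\ge1$. Put $z_n=\Lambda_{2^n}\rho_{2^n}-U_1\in\mathcal Y$. The constants below do not depend on $z_0$ or $n$.

$\diamond$ \emph{Step 1: $\|z_{n+1}-\TT z_n\|\le C\|z_n\|^2$.} The bound on $\rho_t/p_t$ is scale invariant, so we may take $n=0$. The difference $w=\rho-U$ satisfies
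\[
w_t=P_{t-1}z_0+\BB_1(\rho+U,w)_t=P_{t-1}z_0+2\BB_1(U,w)_t+\BB_1(w,w)_t .
\]
By \eqref{b2} and the singular Gronwall lemma, the first form gives $|w_t|\le C\|z_0\|p_t$ on $[1,2]$. Subtract the linear equation from the second form and apply the same lemma again.

$\diamond$ \emph{Step 2: $\|z_n\|\le C\beta^n$ for some $\beta\in(0,1)$.} Let $n\ge1$, $s=2^{-n}$ and $\tilde\rho_t=\Lambda_{1/s}\rho_{t/s}$ for $t\ge s$. Then $z_n=\tilde\rho_1-U_1$ and $\tilde\rho_t\le Cp_t$. In particular $\int|x|\tilde\rho_s\le Cs^{1/a}$. Lemma \ref{attract} at time $1-s$ and the bound $|U_1-U_{1-s}|\le Cs$ give
\begin{equation}\label{near}
|z_n(x)|/p(x)\le Cs^{\vartheta/a}\jb x^{d+a}.
\end{equation}
For large $x$, write $z_n=P_{1-s}(\tilde\rho_s-U_s)+\BB_s(\tilde\rho+U,\tilde\rho-U)_1$. Since $\tilde\rho_s-U_s$ has mass zero, the first term is bounded by
\[
C\int|p_{1-s}(x-x')-p_{1-s}(x)|\,p_s(x')dx'\le Cs^{1/a}p(x).
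\]
Here we used \eqref{p1} for $|x'|\le1$, and $p_s(x')\le Cs\,p(x')$ for $|x'|>1$. For the second term we use \eqref{b1} with $\nu=\delta_0$, together with \eqref{p2}. Either $|x'|$ or $|x-x'|$ is at least $|x|/2$, so the supremum in \eqref{b1} is at most $C\jb x^{1-a}(1-r)^{-1/a}r^{1/a-1}$. Thus
\begin{equation}\label{far}
|z_n(x)|/p(x)\le Cs^{1/a}+C\jb x^{1-a}.
\end{equation}
Use \eqref{near} where $\jb x^{d+a}\le s^{-\vartheta/(2a)}$ and \eqref{far} elsewhere. This bounds $\|z_n\|$ by a constant times a positive power of $s$.

$\diamond$ \emph{Step 3: $\varrho<1$.} Suppose $\varrho\ge1$. Fix $\kappa>1$ with $\kappa^2\beta^{1/2}<1$, and $M$ such that $\|\TT^j\|\le M(\kappa\varrho)^j$ for all $j\ge0$. Let $n$ be large. Since $\|\TT^n\|\ge\varrho^n$, we can choose $z_0$ with
\[
\|z_0\|=\e:=\varrho^{-n}\beta^{n/2},\qquad\|\TT^nz_0\|\ge\tfrac12\beta^{n/2}.
\]
Let $j\le n$, and assume that $\|z_i\|\le2M\e(\kappa\varrho)^i$ for $i<j$. By Step 1 and $\kappa\varrho>1$,
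\[
\|z_j-\TT^jz_0\|\le C\sum_{i<j}(\kappa\varrho)^{j-1-i}\e^2(\kappa\varrho)^{2i}\le C\e^2(\kappa\varrho)^{2j}.
\]
Since $\e(\kappa\varrho)^j\le(\kappa\beta^{1/2})^n$ is small, the assumption also holds for $i=j$. By induction the last display holds for $j=n$, so $\|z_n\|\ge\frac12\beta^{n/2}-C\kappa^{2n}\beta^n$. For large $n$ this contradicts Step 2.
\end{proof}

\subsection{General initial data}
Uniqueness for measure data was reduced to the stability of self-similar solutions in \cite{GG} for the Navier--Stokes equation, and in \cite{BM} for the classical Keller--Segel equation. Here we make this reduction by compactness.

\begin{proposition}\label{uniq}
Let $1<\alpha\le a<2$. Two weak solutions $\rho,\bar\rho$ with the same initial datum coincide.
\end{proposition}

\begin{proof}
Let $\Pi_t=P_t\rho_0$ and $w=\rho-\bar\rho$, so that $w=\BB_0(\rho+\bar\rho,w)$. By \eqref{two},
\[
D(t)=\sup_{0<s\le t}\ \sup_x|w_s(x)|/\Pi_s(x)
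\]
is finite. It suffices to find $t_0>0$ with $D(t_0)=0$, since \eqref{b2} and the singular Gronwall lemma then give $w=0$ at later times. If $\alpha<a$, \eqref{b2} gives $D(t)\le Ct^{1-\alpha/a}D(t)$ for $t\le1$, which is enough.

Let $\alpha=a$, and suppose that $D(1/n)>0$ for all $n$. Pick $t_n\le1/n$ and $x_n$ with $|w_{t_n}(x_n)|\ge\frac12D(1/n)\Pi_{t_n}(x_n)$. Put
\[
\rho^n_t(x)=t_n^{d/a}\rho_{t_nt}(x_n+t_n^{1/a}x),
\]
and define $\bar\rho^n$ in the same way. These solutions start from the image $\nu_n$ of $\rho_0$ under $x\mapsto(x-x_n)/t_n^{1/a}$. With $\Pi^n_t=P_t\nu_n$ and $v^n=(\rho^n-\bar\rho^n)/D(1/n)$, we have on $(0,1]$
\begin{equation}\label{vn}
v^n=\BB_0(\rho^n+\bar\rho^n,v^n),\qquad|v^n_t|\le\Pi^n_t,\qquad|v^n_1(0)|\ge\tfrac12\Pi^n_1(0).
\end{equation}
Along a subsequence, $\nu_n$ converges vaguely to some $\nu$. For every $R$,
\[
\nu_n^{\otimes2}(0<|x-x'|<R)=\rho_0^{\otimes2}(0<|x-x'|<Rt_n^{1/a})\to0 .
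\]
So $\nu^{\otimes2}$ is carried by the diagonal, which means that $\nu=m\delta_{\bar x}$ for some $m\in[0,1]$ and $\bar x\in\R^d$.

$\diamond$ \emph{Case $m=0$.} By \eqref{vn} and \eqref{b1},
\[
\frac12\le C\int_0^1\sup_{x'}\frac{|K|*\Pi^n_r(x')}{(1-r)^{1/a}+|x'|}\,dr .
\]
By \eqref{p2}, $|K|*\Pi^n_r$ is at most $Cr^{1/a-1}$ and tends to $0$ locally uniformly. So the supremum tends to $0$ for each $r$. Dominated convergence gives a contradiction.

$\diamond$ \emph{Case $m>0$.} For each $r>0$, $\Pi^n_r\to mp_r(\cdot-\bar x)$ pointwise and boundedly. Each of $\rho^n-\Pi^n$, $\bar\rho^n-\Pi^n$ and $v^n$ (the last one for $t\le1$) has the form
\[
\int_0^t\!\!\int\nabla p_{t-r}(x-x')\,r^{1/a-1}\Pi^n_r(x')\cdot H^n(r,x')\,dx'dr ,
\]
with $H^n$ bounded in $L^\infty$. For fixed $(t,x)$, the factor multiplying $H^n$ converges in $L^1(dx'dr)$. Indeed it converges in $L^1(dx')$ for each $r$, with norm at most $C(t-r)^{-1/a}r^{1/a-1}t^{-d/a}$. After extracting weak-$*$ limits of the $H^n$, the functions $\rho^n,\bar\rho^n,v^n$ therefore converge pointwise to some $\rho^\infty,\bar\rho^\infty,v$.

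At each positive time these sequences are bounded in $L^1\cap L^\infty$. The kernel $K$ is locally integrable and vanishes at infinity, so their convolutions with $K$ also converge pointwise. This identifies the limits of the $H^n$, and the integral equations pass to the limit.

It follows that $\rho^\infty/m$ and $\bar\rho^\infty/m$ solve \eqref{mild} with sensitivity $m\chi$ and datum $\delta_{\bar x}$. They lie between $0$ and $C_0p_t(\cdot-\bar x)$, so by Fubini's theorem they are weak solutions. By Lemma \ref{attract}, both are the self-similar solution for $m\chi$, translated by $\bar x$. Then $v(\cdot+\bar x)/m$ satisfies the assumptions of Lemma \ref{liou} for $m\chi$, so $v_1=0$. But \eqref{vn} gives $|v_1(0)|\ge\frac12mp(\bar x)>0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The claims on \eqref{pde} follow from Corollary \ref{exist} and Propositions \ref{bound} and \ref{uniq}. By Theorem \ref{cons}, $\mu^N_t\to\rho_t$ in probability for each $t$. Moreover
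\begin{equation}\label{drift}
\E\int_0^T\big|K*(\mu^N_t-\rho_t)(X^1_t)\big|\,dt\to0 .
\end{equation}
Indeed this holds for the bounded Lipschitz kernel $K^\e$. Replacing $K^\e$ with $K$ costs at most $C_T\e^{2-\alpha}\int_0^Tt^{-1/a}dt$, by \eqref{reg}, \eqref{neg}, \eqref{two} and \eqref{p2}.

Consider a limit in law of $(X^i_0,J^i,Z^i)_{i=1,2}$, and keep the same notation for it. For $0<s<T$, the field $K*\rho_t$ is bounded and Lipschitz on $[s,T]\times\R^d$. By \eqref{drift},
\[
X^i_t=X^i_s+\chi\int_s^tK*\rho_r(X^i_r)dr+Z^i_t-Z^i_s\qquad(t\ge s).
\]
The pair $(X^1_s,X^2_s)$ has law $\rho_s^{\otimes2}$ and is independent of the later increments of $(Z^1,Z^2)$. Hence $X^1$ and $X^2$ are independent on $[s,\infty)$, with a common law determined by $\rho$.

Let $s\to0$, using right continuity and $|K|*\rho_r\le C_Tr^{(1-\alpha)/a}$. We find that $X^1,X^2$ are independent solutions of \eqref{sde}, with a law $\mathbf Q$ determined by $\rho$. Proposition \ref{szn} gives $(iii)$. Together with $(ii)$, this also proves existence for \eqref{sde}. Finally, the marginals of any solution of \eqref{sde} form a weak solution, by It\^o's formula. They equal $\rho$, and the same argument shows that its law is $\mathbf Q$.
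\end{proof}

\appendix
\section{Proof of Theorem \ref{rate}}

We use a mild formulation for the empirical measure, as is done for moderately interacting particles \cite{ORT,HJMRZ}. Here the mollification appears only in the proof. Constants may depend on $T$ and $\|\rho_0\|_{L^2}$. By \eqref{two}, $\hat\rho_t$ is bounded in $L^2\cap L^\infty$ for $t\le T$.

Let $w=\mu^N-\rho$, $R=\sqrt N$ and $\kappa=(2-\alpha)/4$. Fix $q>2$ with $\kappa q>d+a$ and $(\alpha-1)q>d$, and let $q'$ be its conjugate exponent. Define
\[
\varpi(\xi)=\jb\xi^\kappa\jb{\xi/R},\qquad[f]=\|\hat f/\varpi\|_{L^q},\qquad W(t)=\sup_{s<t}[w_s],\quad W(0)=0.
\]
We have $[f]\le C\|\hat f\|_{L^\infty}$, and $t\mapsto[w_t]$ is bounded and right continuous. Since $\varpi(\xi-\xi')\le C\varpi(\xi)\varpi(\xi')$, Young's inequality gives $[fg]\le C[f]\,\|\varpi\hat g\|_{L^1}$.

The transform $\hat K$ is a multiple of $\xi|\xi|^{\alpha-2-d}$. Let $\hat K_R=\zeta(\cdot/R)\hat K$, where $\zeta\in C_c^\infty(\B_2)$ is radial and equals $1$ on $\B_1$. The kernel $K_R$ is odd and bounded. The difference $K-K_1$ decays rapidly, because all derivatives of positive order of its transform are integrable. By scaling,
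\begin{equation}\label{KR}
|x|\,|(K-K_R)(x)|\le CR^{\alpha-2}p(Rx).
\end{equation}
It\^o's formula for $e_\xi(x)=e^{-i\xi\cdot x}$ gives
\begin{equation}\label{duh}
\hat w_t(\xi)=\hat Y_t(\xi)+\chi\int_0^te^{-(t-s)|\xi|^a}\big(-i\xi\cdot\hat F_s(\xi)+\mathcal E_s(\xi)\big)ds ,
\end{equation}
where
\begin{gather*}
F=w\,K_R*\rho+\rho\,K_R*w+w\,K_R*w,\qquad\mathcal E_s(\xi)=\QQ_{K-K_R}(\mu^N_s,e_\xi)-\QQ_{K-K_R}(\rho_s,e_\xi),\\
\hat Y_t(\xi)=e^{-t|\xi|^a}\hat w_0(\xi)+\int_0^te^{-(t-s)|\xi|^a}dM_s(\xi).
\end{gather*}
The martingale $M(\xi)$ has jumps of size at most $2/N$ and predictable quadratic variation $2t|\xi|^a/N$.

$\diamond$ \emph{Estimate of $Y$.} Split $[0,T]$ into at most $1+T|\xi|^a$ intervals of length $|\xi|^{-a}$, the last one possibly shorter. Let $\omega_j$ be the oscillation of $M(\xi)$ on the $j$-th interval. Kunita's inequality \cite[Theorem 4.4.23]{App} gives $\E\omega_j^q\le C(N^{-q/2}+N^{1-q})\le CR^{-q}$. Integrating by parts on each interval and summing a geometric series, we bound the stochastic integral by $C\max_j\omega_j$. By independence, $\E|\hat w_0(\xi)|^q\le CR^{-q}$. So $\E\sup_{t\le T}|\hat Y_t(\xi)|^q\le C\jb\xi^aR^{-q}$. Since $\kappa q>d+a$,
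\begin{equation}\label{Xi}
\E\,\Xi^q\le CR^{-q},\qquad\text{where }\Xi=R^{-1}+\sup_{t\le T}[Y_t].
\end{equation}

$\diamond$ \emph{Estimate of $F$.} We have $\varpi|\hat K_R|\le C\jb\xi^\kappa|\xi|^{\alpha-1-d}$. This function lies in $L^{q'}(\B_1)$ because $(\alpha-1)q>d$. It lies in $L^2\cap L^\infty$ outside $\B_1$ because $\kappa+\alpha-1<1\le d/2$. Hence $\varpi\hat K_R\,\hat\rho_s(\xi-\cdot)$ is bounded in $L^1\cap L^{q'}$, uniformly in $\xi$. The $L^1$ bound gives $[w\,K_R*\rho]\le C[w]$. The $L^{q'}$ bound shows that the transform of $\rho\,K_R*w$ is bounded by $C[w]$. Finally $\|\varpi^2\hat K_R\|_{L^{q'}}\le CR^{\alpha-1+2\kappa}=CR^{\alpha/2}$. Altogether
\[
[F_s]\le C[w_s]+CR^{\alpha/2}[w_s]^2 .
\]

$\diamond$ \emph{Estimate of $\mathcal E$.} By \eqref{KR}, Fourier inversion and H\"older's inequality,
\[
|\mathcal E_s(\xi)|\le C|\xi|^2R^{\alpha-2-d}\int e^{-|\xi'/R|^a}\big(|\hat\rho_s|^2+|\hat w_s|^2\big)d\xi'\le C|\xi|^2R^{\alpha-2}\big(R^{-d}+R^{2\kappa}[w_s]^2\big).
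\]
The time integral in \eqref{duh} gains a factor $|\xi|^{-a}$, and $|\xi|^{2-a}\le R^{2-a}\jb{\xi/R}$. Since $\alpha\le a$ and $2\kappa<\alpha/2$, the contribution of $\mathcal E$ to $[w_t]$ is at most $CR^{-1}+CR^{\alpha/2}W(t)^2$.

$\diamond$ \emph{Conclusion.} We have $|\xi|e^{-r|\xi|^a}\le Cr^{-1/a}$. So \eqref{duh} and the singular Gronwall lemma give
\[
[w_t]\le C_2\big(\Xi+R^{\alpha/2}W(t)^2\big)\qquad(t\le T).
\]
On the event $\Omega_N=\{4C_2^2R^{\alpha/2}\Xi<1\}$, the bound $W(t)\le2C_2\Xi$ implies $[w_t]<2C_2\Xi$. By right continuity, $[w_t]\le2C_2\Xi$ for all $t\le T$ on this event. By \eqref{Xi}, $\mathbb P(\Omega_N^c)\le CR^{-2\kappa q}\le C/N$.

Since $|\hat w_t|\le2$, the norm $\|w_t\|_{H^{-1-d/2}}$ is always bounded. Splitting the frequencies at $|\xi|=R$ also gives $\|w_t\|^2_{H^{-1-d/2}}\le C[w_t]^2+CR^{-2}$. Therefore
\[
\E\sup_{t\le T}\|w_t\|^2_{H^{-1-d/2}}\le C\,\E\,\Xi^2+C\,\mathbb P(\Omega_N^c)\le C/N ,
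\]
which proves Theorem \ref{rate}. \qed

\end{document}
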